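\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[BBM formulas on self-similar fractals]{Bourgain--Brezis--Mironescu formulas for $p$-energy norms on self-similar fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

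\begin{abstract}
Gao, Yu and Zhang showed that, under weak monotonicity, the rescaled Besov energies $(\sigma-s)[u]^p_{B^s_{p,p}}$ stay between two multiples of the critical energy as $s\uparrow\sigma$. We prove that they converge. This holds for $1<p<\infty$ on bounded and unbounded self-similar fractals of finite type that satisfy a local form of weak monotonicity, and also for Gagliardo and heat kernel-based semi-norms. It covers their fractal glue-ups with property (E) and all generalized Sierpi\'nski carpets. On nested fractals and on the standard carpet the limit is a constant multiple of the $p$-energy, and on nested fractals we obtain exact log-periodic asymptotics. Finite type cannot be dropped: for each $p$ we construct a weakly monotone self-similar set with the open set condition on which the limit does not exist.
\end{abstract}

\subjclass[2020]{28A80, 46E36}
\keywords{BBM formula, weak monotonicity, $p$-energy, heat kernel, nested fractal, Sierpi\'nski carpet}
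\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

For a smooth bounded domain $D\subset\mathbb R^n$ and $u\in W^{1,p}(D)$, Bourgain, Brezis and Mironescu (BBM) \cite{BBM} proved that
\begin{equation}\label{bbm}
\lim_{s\uparrow1}(1-s)\int_D\int_D\frac{|u(x)-u(y)|^p}{|x-y|^{n+ps}}\,dx\,dy=C_{n,p}\int_D|\nabla u|^p\,dx .
\end{equation}
On a fractal the exponent $1$ is replaced by a critical exponent $\sigma$. Gao, Yu and Zhang \cite[Theorems 2.2 and 2.4]{GYZ} deduced from weak monotonicity the estimate
\begin{equation}\label{old}
C^{-1}[u]^p_{B^\sigma_{p,\infty}}\le\liminf_{s\uparrow\sigma}(\sigma-s)[u]^p_{B^s_{p,p}}\le\limsup_{s\uparrow\sigma}(\sigma-s)[u]^p_{B^s_{p,p}}\le C[u]^p_{B^\sigma_{p,\infty}}
\end{equation}
and its heat kernel analogue. Their concluding theorem \cite[Theorem 4.21]{GYZ} establishes \eqref{old} on glue-ups of p.c.f.\ self-similar sets with property (E), including nested fractals and their blow-ups.

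Weak monotonicity has since been verified on the Sierpi\'nski carpet by Murugan and Shimizu \cite{MS} and on further classes of spaces by Kajino and Shimizu \cite{KS}. Shimizu \cite{Shi} derived localized versions of \eqref{old} from Poincar\'e and capacity estimates, and Murugan \cite{Mur} proved the Poincar\'e inequality on all generalized Sierpi\'nski carpets.

These results give two-sided bounds, or limits along subsequences. Several works come closer to a true limit. For $p=2$ on the gasket, Yang \cite{Y1} obtained exact convergence after replacing the Gagliardo kernels by specially built comparable ones. Cao, Jiao and Qiu \cite{CJQ} extended to all $p$, on nested fractals, Peirone's theorem \cite{Pei} on the convergence of traces of discrete energies. Yang \cite{Y2} proved that the self-similar $p$-energy on the standard carpet is unique up to a factor. This determines a self-similar subsequential limit, but only up to a factor that may depend on the subsequence. For $p=1$ and indicator functions on nested fractals, log-periodic asymptotics were found by Alonso Ruiz and Baudoin \cite{AB}.

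In this paper we show that the lower and upper limits in \eqref{old} are equal. We know of no earlier proof of this on the gasket or the carpet, even for $p=2$.

\subsection{Preliminaries}

\subsubsection{Glue-ups}
Fix $p\in(1,\infty)$. Let $\phi_1,\dots,\phi_N$ be similitudes of $\mathbb R^d$ with a common ratio $\rho\in(0,1)$ that satisfy the open set condition. Let $K$ be the attractor, normalized to have diameter $1$, and let $\alpha=\log N/\log(1/\rho)$. For a word $w=w_1\cdots w_n$ put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $K_w=\phi_w(K)$.

Let $F$ be a finite or countable set of isometries. We assume that the \emph{tiles} $f(K)$, $f\in F$, overlap in $\mathcal H^\alpha$-null sets, and that boundedly many tiles meet any unit ball. We call $M=\bigcup_{f\in F}f(K)$ a \emph{glue-up}. The case $M=K$ is included, and $K$ need not be p.c.f. Let $\mu$ be the multiple of $\mathcal H^\alpha|_M$ giving mass $1$ to each tile. Balls are taken in $M$, and $V(x,r)=\mu(B(x,r))$. Then $V(x,r)\asymp r^\alpha$ for $r\le1$ and $V(x,r)\le Cr^d$ for $r\ge1$. Put
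\[
\cC_n=\{f\circ\phi_w: f\in F,\ |w|=n\}.
\]
For $g\in\cC_n$, both $g$ and $K_g=g(K)$ are called $n$-cells.

\subsubsection{Semi-norms}
Fix $R_0\in(0,\infty)$. In the notation of \cite{GYZ},
\begin{gather*}
\Phi^\sigma_u(r)=r^{-p\sigma}\int_M\frac1{V(x,r)}\int_{B(x,r)}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x),\\
[u]^p_{B^\sigma_{p,\infty}}=\sup_{r<R_0}\Phi^\sigma_u(r),\qquad [u]^p_{B^s_{p,p}}=\int_0^{R_0}\Phi^s_u(r)\frac{dr}r .
\end{gather*}
The space $B^\sigma_{p,\infty}$ consists of the $u\in L^p$ with finite semi-norm, and $\sigma_p^\#$ is the supremum of those $\sigma$ for which it contains a non-constant function. Weak monotonicity, or $(NE)_\sigma$, is the inequality $[u]^p_{B^\sigma_{p,\infty}}\le C\liminf_{r\to0}\Phi^\sigma_u(r)$ on $B^\sigma_{p,\infty}$. For a heat kernel $p_t$ with walk dimension $\beta$, put
\[
E^s_{p,p}(u)=\int_0^{R_0^\beta}t^{-ps/\beta}\iint|u(x)-u(y)|^pp_t(x,y)\,d\mu(y)\,d\mu(x)\frac{dt}t .
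\]
Scales bounded away from $0$ contribute $O(\|u\|_p^p)$ to these integrals. So the limits below do not depend on $R_0$, and $R_0=\infty$ is allowed if $\mu$ is doubling. With $\sigma>0$ fixed, we also write
\[
I_u(r;E)=r^{-p\sigma-\alpha}\int_E\int_{B(x,r)}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x),\qquad I_u(r)=I_u(r;M),\qquad \kappa=\rho^{\alpha-p\sigma}.
\]

\subsection{Local weak monotonicity and main results}

\begin{definition}
The \emph{$R$-type} of $g\in\cC_n$ is the finite set
\[
\cN_R(g)=\{g^{-1}\circ h: h\in\cC_n,\ \dist(K_g,K_h)\le R\rho^n\}.
\]
We say that $M$ is of \emph{finite type} if, for some $R>0$, the cells in any one tile have only finitely many $R$-types.
\end{definition}

The same then holds for every $R'>0$, since $\cN_R(g)$ and $w$ determine $\cN_{R'}(g\circ\phi_w)$ once $R'\rho^{|w|}\le R$. If $g\in\cC_n$ and $g'\in\cC_{n'}$ have the same $R$-type, we call $\psi=g'\circ g^{-1}$ an \emph{$R$-chart at $g$}. It has ratio $\lambda=\rho^{n'-n}$, maps the $R\rho^n$-neighborhood of $K_g$ in $M$ onto the $R\rho^{n'}$-neighborhood of $K_{g'}$, and multiplies $\mu$ by $\lambda^\alpha$ there.

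\begin{definition}
We say that $M$ satisfies $(P)_\sigma$ if there are $C,\Lambda\ge1$ and $R_1\in(0,1]$ such that
\[
\int_B|u-u_B|^p\,d\mu\le CR^{p\sigma}\liminf_{r\to0}I_u(r;\Lambda B)
\]
for every ball $B$ of radius $R\le R_1$ and every $u\in L^p(M)$ with $\limsup_{r\to0}I_u(r;\Lambda B)<\infty$.
\end{definition}

This is a local form of weak monotonicity. Summing it over a cover by balls gives $(NE)_\sigma$ with $R_0=R_1/2$.

\begin{definition}
A measurable kernel $k_r(x,y)\ge0$, $0<r\le1$, is \emph{admissible} if:
\begin{itemize}
\item[(K1)] $k_r(x,y)\le Cr^{-\alpha}e^{-c|x-y|/r}$;
\item[(K2)] for every $\varepsilon\in(0,1)$ there is $R\ge1/\varepsilon$ such that every $R$-chart $\psi$ at any $g\in\cC_n$, with ratio $\lambda$, satisfies
\[
|k_r(x,y)-\lambda^\alpha k_{\lambda r}(\psi x,\psi y)|\le\varepsilon r^{-\alpha}\qquad(r\le\rho^n,\ x\in K_g,\ y\in B(x,r/\varepsilon)).
\]
\end{itemize}
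For such a kernel put $J_u(r)=r^{-p\sigma}\iint|u(x)-u(y)|^pk_r(x,y)\,d\mu(y)\,d\mu(x)$.
\end{definition}

The kernels of $\Phi^\sigma_u$ and $I_u$ are admissible, with no error in (K2). Call the continuous transition density $p_t$ of a diffusion on $M$ a \emph{self-similar heat kernel} if two conditions hold. First, $k_r=p_{r^\beta}$ satisfies (K1). Second, each $R$-chart at $g\in\cC_n$ carries the diffusion killed on leaving $\{\dist(\cdot,K_g)<R\rho^n\}$ to the corresponding killed diffusion, with time multiplied by $\lambda^\beta$. Brownian motion on nested fractals, their blow-ups and generalized Sierpi\'nski carpets has these properties, by the sub-Gaussian upper bound and the self-similarity of its Dirichlet form \cite{Kum,BB,BBKT}.

\begin{theorem}\label{main}
Let $M$ be a glue-up of finite type satisfying $(P)_\sigma$. Let $k$ be admissible and $u\in B^\sigma_{p,\infty}$. Then the functions $r\mapsto J_u(\rho^mr)$, $m\ge0$, form a relatively compact set for uniform convergence on $(0,1]$, and
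\begin{equation}\label{lim}
\lim_{s\uparrow\sigma}(\sigma-s)\int_0^1r^{p(\sigma-s)}J_u(r)\frac{dr}r
\end{equation}
exists. In particular, the limits
\begin{equation}\label{three}
\lim_{s\uparrow\sigma}(\sigma-s)[u]^p_{B^s_{p,p}},\quad
\lim_{s\uparrow\sigma}(\sigma-s)\iint_{|x-y|\le1}\frac{|u(x)-u(y)|^p}{|x-y|^{\alpha+ps}}\,d\mu\,d\mu,\quad
\lim_{s\uparrow\sigma}(\sigma-s)E^s_{p,p}(u)
\end{equation}
exist, the last one for every self-similar heat kernel.
\end{theorem}

The proof uses no symmetry, no continuity of $u$, and no uniqueness theorem for $p$-energies.

\begin{theorem}\label{examples}
For every $p\in(1,\infty)$, the hypotheses of Theorem \ref{main} hold in the following cases.
\begin{itemize}
\item[(i)] $M$ is a fractal glue-up in the sense of \cite{GYZ}, $K$ has property \textup{(E)}, and $\sigma=\sigma_p^\#$.
\item[(ii)] $M$ is a generalized Sierpi\'nski carpet and $p\sigma$ is its $p$-walk dimension.
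\end{itemize}
On the standard carpet with its Brownian heat kernel, each limit in \eqref{three} is a positive constant multiple of the $p$-energy of \cite{MS}.
\end{theorem}

Case (i) is the full setting of \cite[Theorem 4.21]{GYZ}. On nested fractals, the Besov, heat kernel and vertex forms of weak monotonicity in \cite{GYZ} can all be sharpened to asymptotic equalities. As in \cite{GYZ}, nested fractals are generated by homotheties, $V_0$ is the boundary, and
\[
\cE^\sigma_n(u)=\kappa^n\sum_{|w|=n}\ \sum_{x,y\in\phi_w(V_0)}|u(x)-u(y)|^p .
\]

\begin{theorem}\label{nested}
Let $K$ be a nested fractal and $\sigma=\sigma_p^\#$. Then $\cE_p(u)=\lim_n\cE^\sigma_n(u)$ exists for all $u\in B^\sigma_{p,\infty}(K)$. For every admissible kernel on $K$ that is invariant under the reflections of $K$, there is a bounded function $\theta$, independent of $u$, with $\theta(\rho r)=\theta(r)$ and
\[
J_u(r)=\theta(r)\cE_p(u)+o(1)\qquad(r\to0).
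\]
On every fractal glue-up $M$ of $K$, for $u\in B^\sigma_{p,\infty}(M)$,
\[
\lim_{s\uparrow\sigma}(\sigma-s)[u]^p_{B^s_{p,p}}=C_{K,p}\sum_{f\in F}\cE_p(u\circ f),\qquad C_{K,p}>0 .
\]
\end{theorem}

It is natural to expect that self-similarity and weak monotonicity suffice for convergence, without finite type. This is false.

\begin{theorem}\label{counter}
For every $p\in(1,\infty)$ there is a connected self-similar set $K\subset\mathbb R^2$, with equal ratios and the open set condition, that satisfies $(P)_\sigma$ and $(NE)_\sigma$ at $\sigma=\sigma_p^\#>\alpha/p$, but on which the second limit in \eqref{three} fails to exist for some Lipschitz function in $B^\sigma_{p,\infty}$.
\end{theorem}

We do not treat unequal contraction ratios, and we do not know whether $\Phi^\sigma_u$ is asymptotically log-periodic on carpets.

\subsection{Structure of the paper}
The proof of \eqref{bbm} rests on the fact that blow-ups of a Sobolev function are linear. Our substitute, proved in Section \ref{sec2}, is that blow-ups weighted by their energy stay close to a finite-dimensional space. Section \ref{sec3} deduces Theorem \ref{main}. Section \ref{sec4} proves Theorems \ref{examples} and \ref{nested}, and Section \ref{sec5} proves Theorem \ref{counter}.

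\textbf{Notation.} The constants $C,c>0$ may change from line to line, and $u_E$ is the mean of $u$ on $E$. For a bounded sequence, $\LIM$ is the limit of its Ces\`aro means along a fixed free ultrafilter. It is linear and shift invariant, and lies between $\liminf$ and $\limsup$.

\section{A compactness theorem for self-similar semi-norms}\label{sec2}

A semi-norm on a real vector space $Y$ is \emph{of $L^p$ type} if $\|y\|^p=\LIM_k\|D_ky\|_p^p$, where the $D_k$ are linear maps into $L^p$ spaces and $\sup_k\|D_ky\|_p<\infty$ for each $y$. Finite $\ell^p$-sums of such semi-norms are again of $L^p$ type. Each Ces\`aro mean is the $p$-th power of an $L^p$ semi-norm, so these semi-norms satisfy Clarkson's inequality
\begin{equation}\label{clark}
\|x+y\|^{p_2}+\|x-y\|^{p_2}\le2(\|x\|^{p_1}+\|y\|^{p_1})^{p_2/p_1},
\end{equation}
where $p'=p/(p-1)$, $p_1=p\wedge p'$ and $p_2=p\vee p'$. A Banach space satisfying \eqref{clark} is uniformly convex and uniformly smooth.

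Let $S_1,\dots,S_m:Y\to Y$ be linear maps with
\begin{equation}\label{sys}
\|y\|^p=\sum_i\|S_iy\|^p .
\end{equation}
Put $S_w=S_{w_n}\cdots S_{w_1}$. For a function $G$ on $Y$ put $TG=\sum_iG\circ S_i$, so that $T^nG(y)=\sum_{|w|=n}G(S_wy)$. For a subspace $L$ let $d_L=\dist(\cdot,L)$. We call $y$ \emph{tight} if
\[
\inf_{\dim L<\infty}\ \sup_{n\ge0}\ \bigl(T^nd_L^p(y)\bigr)^{1/p}=0 .
\]
The left side is a semi-norm bounded by $\|y\|$, so the tight vectors form a closed subspace.

In a Banach space, $y$ is tight if and only if the measures
\[
\nu^y_n=\sum_{|w|=n,\ S_wy\ne0}\|S_wy\|^p\,\delta_{S_wy/\|S_wy\|},\qquad n\ge0,
\]
are uniformly tight in the norm topology. Indeed, compact sets are close to finite-dimensional spaces. For the converse, apply Chebyshev's inequality to the compact set $\{v:\|v\|=1,\ d_{L_j}(v)\le2^{-j}\text{ for all }j\}$ with suitable $L_j$.

\begin{theorem}\label{tight}
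Let the semi-norm of $Y$ be of $L^p$ type and satisfy \eqref{sys}. Suppose that there are finitely many bounded linear functionals $\ell_j$ such that $A_0=\sum_j|\ell_j|^p$ satisfies
\begin{equation}\label{detect}
\|y\|^p\le\LIM_nT^nA_0(y)\qquad(y\in Y).
\end{equation}
Then every $y\in Y$ is tight.
\end{theorem}

The measures $\nu_n^y$ describe a Markov chain of blow-ups, in the spirit of Furstenberg \cite{Fur}. Step 2 below uses the equicontinuity method for Markov operators (compare \cite{Sza}). Step 3 is modeled on the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG}.

\begin{proof}
Replacing $Y$ by the span of the vectors $S_wy$, we may assume that $Y$ is separable.

\emph{Step 1: dilation and duality.} Let $Y_n$ be the $\ell^p$-sum of copies of $Y$ indexed by the words of length $n$. Map $Y_n$ isometrically into $Y_{n+1}$ by $(x_w)_w\mapsto(S_ix_w)_{wi}$. Let $X$ be the Banach space obtained from the inductive limit by dividing out null vectors and completing. It is separable and satisfies \eqref{clark}, so it is reflexive. The formula $(S_ix)_w=x_{iw}$ extends $S_i$ from $Y=Y_0$ to $X$, and $x\mapsto(S_ix)_i$ is now an isometry of $X$ \emph{onto} $\ell^p_m(X)$.

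Extend the $\ell_j$ to $X$ by the Hahn--Banach theorem. Then \eqref{detect} holds on each $Y_n$, because $\LIM$ is linear and shift invariant. It extends to $X$, because the $(T^nA_0)^{1/p}$ are uniformly bounded semi-norms. It suffices to show that every vector of $X$ is tight, since a totally bounded subset of $Y$ has finite nets in $Y$.

By duality there are linear maps $S_i'$ on $X^*$ such that $\xi\mapsto(S_i'\xi)_i$ is an isometry onto $\ell^{p'}_m(X^*)$ and $\langle x,\xi\rangle=\sum_i\langle S_ix,S_i'\xi\rangle$. Define tightness in $X^*$ using these maps and the exponent $p'$. Let $\cT\subset X$ and $\cT'\subset X^*$ be the closed subspaces of tight vectors.

Let $\mathsf j:X\to X^*$ be the duality map, defined by $\langle x,\mathsf jx\rangle=\|x\|^p=\|\mathsf jx\|^{p'}$. It is a homeomorphism, by uniform convexity and smoothness. Uniqueness of norming functionals gives $S_i'\mathsf j=\mathsf jS_i$. Hence $\mathsf j$ pushes $\nu^x_n$ forward to $\nu_n^{\mathsf jx}$, and $\mathsf j\cT=\cT'$.

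\emph{Step 2: weak limits of blow-ups are tight.} Fix $x\in X$. The closed unit ball $\mathbb B$ is compact and metrizable in the weak topology, and its weak and norm Borel sets coincide. Define a measure $\nu$ on $\mathbb B$ by $\int G\,d\nu=\LIM_n\int G\,d\nu_n^x$ for weakly continuous $G$.

If $G$ is $p$-homogeneous and weakly continuous on $\mathbb B$, then so is $TG$, and $\int G\,d\nu^x_n=T^nG(x)$. Thus $\int TG\,d\nu=\int G\,d\nu$. The function $d_L^p$ is the increasing limit of the functions $\max_{j\le k}|\xi_j|^p$, where $(\xi_j)$ is dense in the unit ball of $L^\perp$. By monotone convergence,
\[
\int T^nd_L^p\,d\nu=\int d_L^p\,d\nu\qquad(n\ge0).
\]
By separability and dominated convergence, the right side is arbitrarily small for suitable finite-dimensional $L$.

Let $v$ belong to the norm support of $\nu$, which has full measure. Let $U$ be the norm ball of radius $\varepsilon$ about $v$. Since $(T^nd_L^p)^{1/p}$ is $1$-Lipschitz,
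\[
\sup_n\bigl(T^nd^p_L(v)\bigr)^{1/p}\le\varepsilon+\Bigl(\frac1{\nu(U)}\int d_L^p\,d\nu\Bigr)^{1/p}.
\]
Therefore $v\in\cT$.

\emph{Step 3: conclusion.} Let $Z\subset X$ be the annihilator of $\cT'$, and let $x\in Z$. Given $\eta\in\cT'$ and $i$, let $\xi$ be the vector with $S_i'\xi=\eta$ and $S_j'\xi=0$ for $j\ne i$. It is tight, so $\langle S_ix,\eta\rangle=\langle x,\xi\rangle=0$. Thus $Z$ is invariant under each $S_i$.

As $Z$ is weakly closed, the measure $\nu$ associated with $x$ is carried by $Z$, and hence by $Z\cap\cT$. For $v\in Z\cap\cT$ we have $\mathsf jv\in\cT'$, so $\|v\|^p=\langle v,\mathsf jv\rangle=0$. By \eqref{detect}, $\|x\|^p\le\int A_0\,d\nu=0$. Hence $Z=\{0\}$. Reflexivity gives $\cT'=X^*$, and so $\cT=X$.
\end{proof}

\begin{corollary}\label{orbit}
Under the hypotheses of Theorem \ref{tight}, let $(G_t)_t$ be a family of $p$-th powers of semi-norms with $G_t\le C\|\cdot\|^p$. For each $y\in Y$, the arrays $(T^{n+k}G_t(y))_{k,t}$, $n\ge0$, form a relatively compact subset of $\ell^\infty$.
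\end{corollary}

\begin{proof}
Put $\mathbf G(y)=(T^kG_t(y))_{k,t}$. This map is $p$-homogeneous, and
\[
\|\mathbf G(y)-\mathbf G(z)\|_\infty\le C(\|y\|+\|z\|)^{p-1}\|y-z\| .
\]
The $n$-th array is $\sum_{|w|=n}\mathbf G(S_wy)$. Choose a finite-dimensional $L$ with $\sup_nT^nd_L^p(y)\le\varepsilon^p$. Let $z_w\in L$ be nearest to $S_wy$, so that $\|z_w\|\le2\|S_wy\|$. By H\"older's inequality, the $n$-th array is within $C\varepsilon\|y\|^{p-1}$ of $\sum_{|w|=n}\mathbf G(z_w)$. This sum lies in $2^p\|y\|^p$ times the closed convex hull of $\{\mathbf G(z):z\in L,\|z\|\le1\}$, which is compact. So the arrays form a totally bounded set.
\end{proof}

\section{Consequence of $(P)_\sigma$: the BBM formula}\label{sec3}

\subsection{Two reductions}
Let $\cA$ be the space of bounded functions $a$ on $(0,1]$ for which $\{a(\rho^m\cdot)\}_{m\ge0}$ is relatively compact in the supremum norm. It is a closed linear space, and it does not change if $\rho$ is replaced by a power of $\rho$.

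\begin{lemma}\label{ap}
\textup{(i)} Let $a$ be bounded. If for each $\varepsilon>0$ some $\tilde a\in\cA$ satisfies $\limsup_{r\to0}|a(r)-\tilde a(r)|<\varepsilon$, then $a\in\cA$.

\textup{(ii)} If $a\in\cA$ is measurable, then $\lim_{\varepsilon\downarrow0}\varepsilon\int_0^1r^\varepsilon a(r)\,dr/r$ exists.
\end{lemma}

\begin{proof}
In (i), all but finitely many dilates of $a$ lie within $\varepsilon$ of a compact set. In (ii), the mean ergodic theorem for the contraction $a\mapsto a(\rho\,\cdot)$ shows that $\frac1m\sum_{j<m}a(\rho^j\cdot)$ converges uniformly. Integrating over $(\rho,1]$, we see that $\tau^{-1}\int_0^\tau a(e^{-t})\,dt$ converges as $\tau\to\infty$. Ces\`aro convergence implies Abel convergence.
\end{proof}

So we must show that $J_u\in\cA$. The hypotheses pass to iterates of the system $\{\phi_i\}$, so we assume in this section that $\rho\le1/4$.

For $b\ge3$ let $J^b_u(r)$ be the part of $J_u(r)$ coming from pairs with $|x-y|<br$. Split the remaining pairs with $|x-y|\le1/2$ into dyadic annuli, and bound the pairs with $|x-y|>1/2$ using $\|u\|_p$. By (K1) and the volume bounds,
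\begin{equation}\label{tail}
0\le J_u(r)-J_u^b(r)\le Ce^{-cb}\sup_{r'\le1}I_u(r')+Ce^{-c/r}\|u\|_p^p .
\end{equation}
In particular, $J_u$ is bounded for $u\in B^\sigma_{p,\infty}$.

\subsection{Overlapping local energies}
Energy may concentrate on the boundaries of cells, and the energy inside a cell need not control its interaction with its neighbors. We therefore use overlapping local energies that still add up exactly.

Fix $b\ge3$ and put $a=6\Lambda(b+1)$. Constants in this subsection may depend on $b$. Fix $z_0\in K$. For $g\in\cC_n$ put
\[
z_g=g(z_0),\qquad B_g=B(z_g,(b+1)\rho^n),\qquad U_g=B(z_g,2a\rho^n).
\]
Call $g\in\cC_n$ a \emph{parent} of $h\in\cC_{n+1}$, and $h$ a \emph{child} of $g$, if $|z_g-z_h|\le a\rho^n$. Then $U_h\subset U_g$. Each $h$ has at least one parent, and the numbers of parents and children are bounded. Let $\pi(g,h)$ be the reciprocal of the number of parents of $h$ if $g$ is one of them, and $0$ otherwise. Let $\pi_k$ be the $k$-fold matrix product. Thus
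\begin{equation}\label{unity}
\sum_{g\in\cC_n}\pi_k(g,h)=1\qquad(h\in\cC_{n+k}).
\end{equation}
If $\pi_k(g,h)>0$, we call $h$ a \emph{descendant} of $g$; in that case $|z_g-z_h|\le\frac43a\rho^n$. Conversely,
\begin{equation}\label{lower}
\pi_k(g,h)\ge c\qquad\text{if }k\ge1\text{ and }|z_g-z_h|\le\tfrac23a\rho^n .
\end{equation}
Indeed, every $h'\in\cC_{n+1}$ with $\pi_{k-1}(h',h)>0$ has $|z_{h'}-z_h|\le\frac13a\rho^n$ and so is a child of $g$. Now use \eqref{unity}.

For $g\in\cC_n$ define
\[
A_g(u)=I_u(\rho^n;K_g),\qquad e_k^g(u)=\sum_h\pi_k(g,h)A_h(u).
\]
These depend only on $u|_{U_g}$. Let $Y_g=\{u\in L^p(U_g):\sup_ke^g_k(u)<\infty\}$, with the semi-norm of $L^p$ type $\|u\|_g^p=\LIM_ke_k^g(u)$. Since $e^g_{k+1}=\sum_h\pi(g,h)e^h_k$, restriction maps $Y_g$ into $Y_h$ for each child $h$, and
\begin{equation}\label{add}
\|u\|^p_g=\sum_h\pi(g,h)\|u\|_h^p .
\end{equation}

\begin{lemma}\label{compact}
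Let $g\in\cC_n$ with $(b+1)\rho^n\le R_1$. Then, with $C$ independent of $g$,
\begin{equation}\label{locP}
\int_{B_g}|u-u_{B_g}|^p\,d\mu\le C\rho^{np\sigma}\|u\|^p_g\qquad(u\in Y_g).
\end{equation}
Moreover, $A_g\le\frac12\|\cdot\|_g^p+\sum_j|\ell_j|^p$ for finitely many bounded linear functionals $\ell_j$ on $Y_g$.
\end{lemma}

\begin{proof}
Extend $u$ by zero. The ball $3\Lambda B_g$ has radius $a\rho^n/2$, so \eqref{lower} gives
\[
I_u(\rho^{n+k};3\Lambda B_g)\le Ce_k^g(u)\qquad(k\ge1).
\]
Also $I_u(r;E)\le CI_u(\rho^j;E)$ for $\rho^{j+1}<r\le\rho^j$. Hence $(P)_\sigma$ applies to every ball $B$ of radius at most $R_1$ with $\Lambda B\subset3\Lambda B_g$. Taking $B=B_g$ gives \eqref{locP}.

Let $j\ge1$, and let $h$ range over the $(n+j)$-cells meeting $B(z_g,2\rho^n)$. These cells lie in $B_g$. The balls $B(z_h,2\Lambda\rho^{n+j})$ lie in $3\Lambda B_g$ and have bounded overlap. Apply $(P)_\sigma$ to each $B(z_h,2\rho^{n+j})$ and sum. This gives
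\[
\sum_h\int_{K_h}|u-u_{K_h}|^p\,d\mu\le C\rho^{(n+j)p\sigma}\|u\|_g^p .
\]
Consequently,
\[
A_g(u)\le C\rho^{-np\sigma}\int_{B(z_g,2\rho^n)}|u-u_{B_g}|^p\,d\mu\le C\rho^{jp\sigma}\|u\|_g^p+C\rho^{-np\sigma}\sum_h\mu(K_h)|u_{K_h}-u_{B_g}|^p .
\]
The functionals $u\mapsto u_{K_h}-u_{B_g}$ are bounded by \eqref{locP}. Take $j$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $b\ge3$ and $\varepsilon\le1/b$. Take $R\ge4a$ for which (K2) holds, and $n_0$ with $(b+1)\rho^{n_0}\le R_1$.

Let $\psi=g'\circ g^{-1}$ be an $R$-chart at $g\in\cC_n$, with ratio $\lambda$. For each $k\ge0$, the map $h\mapsto\psi\circ h$ is a bijection from the $(n+k)$-cells meeting $B(z_g,R\rho^n)$ to the corresponding cells near $g'$. The proper descendants of $g$, and all their parents, have centers within $\frac73a\rho^n$ of $z_g$. Hence $\pi_k(g',\psi\circ h)=\pi_k(g,h)$. Since $a+\rho+R\rho<R$, a child $h$ of $g$ has the same $R$-type as $\psi\circ h$. A change of variables now shows that the \emph{transport}
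\[
u\mapsto\lambda^{(\alpha-p\sigma)/p}\,u\circ\psi
\]
is an isometry from $Y_{g'}$ onto $Y_g$.

Call a family of $p$-homogeneous functionals $G_g$ on $Y_g$ \emph{covariant} if it is preserved by all transports. The family $(A_g)$ is covariant. If $(G_g)$ is covariant, then so is $(\sum_h\pi(g,h)G_h)_g$.

Fix $g_0\in\cC_{n_0}$. Its descendants lie in finitely many tiles, so they have finitely many $R$-types. Choose one descendant $g_\tau$ of each type $\tau$, and let $Y$ be the $\ell^p$-sum of the spaces $Y_{g_\tau}$. For each descendant $g$, let $\iota_g:Y_g\to Y$ be the transport to the summand of the same type. For each $\tau$ and each child $h$ of $g_\tau$ define
\[
S_{\tau,h}\,y=\pi(g_\tau,h)^{1/p}\,\iota_h(y_\tau|_{U_h}).
\]
By \eqref{add}, these finitely many maps satisfy \eqref{sys}. For a covariant family put $\widehat G(y)=\sum_\tau G_{g_\tau}(y_\tau)$. By induction on $k$,
\begin{equation}\label{Tk}
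T^k\widehat G(\iota_gu)=\sum_h\pi_k(g,h)G_h(u),
\end{equation}
and $T^k\widehat G$ is additive over the summands of $Y$. In particular $\|y\|^p=\LIM_kT^k\widehat A(y)$. Lemma \ref{compact} gives $\widehat A\le\frac12\|\cdot\|^p+\frac12A_0$ with $A_0$ of the form required in Theorem \ref{tight}. Hence \eqref{detect} holds.

For $t\in(\rho,1]$, $g\in\cC_n$ and $r=t\rho^n$, put
\[
H_{g,t}(u)=r^{-p\sigma}\int_{K_g}\int_{B(x,br)}|u(x)-u(y)|^pk_r(x,y)\,d\mu(y)\,d\mu(x).
\]
By (K1) and \eqref{locP}, $H_{g,t}\le C_b\|\cdot\|_g^p$ for $n\ge n_0$. On the descendants of $g_0$, let $(G^{g_0}_{g,t})_g$ be the covariant family that agrees with $H_{g,t}$ at the representatives $g_\tau$. By (K2),
\begin{equation}\label{err}
|H_{g,t}(u)-G^{g_0}_{g,t}(u)|\le\varepsilon b^{p\sigma+\alpha}I_u(br;K_g).
\end{equation}

Let $u\in B^\sigma_{p,\infty}$ and $E=\sup_{r\le1}I_u(r)$. Define $\tilde J=0$ on $(\rho^{n_0},1]$ and
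\[
\tilde J(t\rho^{n_0+k})=\sum_{g_0\in\cC_{n_0}}\ \sum_h\pi_k(g_0,h)G^{g_0}_{h,t}(u).
\]
By \eqref{Tk} and Corollary \ref{orbit}, the term indexed by $g_0$ belongs to $\cA$. It is bounded by $C_b\|u\|_{g_0}^p$, and $\sum_{g_0}\|u\|^p_{g_0}\le E$ by \eqref{unity}. So the series converges uniformly and $\tilde J\in\cA$. By \eqref{tail}, \eqref{unity} and \eqref{err},
\[
\limsup_{r\to0}|J_u(r)-\tilde J(r)|\le(Ce^{-cb}+\varepsilon b^{p\sigma+\alpha})E .
\]
Choose $b$ large and then $\varepsilon$ small. Lemma \ref{ap} shows that $J_u\in\cA$ and that \eqref{lim} exists.

The first limit in \eqref{three} is the case $J_u=\Phi_u^\sigma$. The second follows from the case $J_u=I_u$, because
\[
(\alpha+ps)\int_0^1r^{p(\sigma-s)}I_u(r)\frac{dr}r=\iint_{|x-y|\le1}|u(x)-u(y)|^p\bigl(|x-y|^{-\alpha-ps}-1\bigr)\,d\mu\,d\mu .
\]
For the third, we check (K2) for $k_r=p_{r^\beta}$. Let $U=\{\dist(\cdot,K_g)<R\rho^n\}$ and let $p_t^U$ be the killed heat kernel. For $x,y,r$ as in (K2), the Dynkin--Hunt formula and (K1) give
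\[
0\le p_{r^\beta}(x,y)-p^U_{r^\beta}(x,y)\le\sup_{t\le r^\beta,\ z\notin U}p_t(z,y)\le C(R-1/\varepsilon)^{-\alpha}r^{-\alpha}.
\]
The same holds on $\psi(U)$, and the two killed kernels correspond exactly. So (K2) holds for large $R$. \qed

\section{Sierpi\'nski carpets, p.c.f.\ glue-ups and nested fractals}\label{sec4}

We first give a criterion for the limit to be self-similar. Let $\Sigma_\delta$ be the $\delta$-neighborhood of $\Sigma=\bigcup_{i\ne j}K_i\cap K_j$.

\begin{lemma}\label{seam}
In Theorem \ref{main} let $M=K$, and denote the limit \eqref{lim} by $\mathcal L(u)$. If
\[
\lim_{\delta\to0}\limsup_{r\to0}I_u(r;\Sigma_\delta)=0,
\]
then $\mathcal L(u)=\kappa\sum_i\mathcal L(u\circ\phi_i)$.
\end{lemma}

\begin{proof}
It suffices to show that $J_u(\rho r)-\kappa\sum_iJ_{u\circ\phi_i}(r)\to0$. By \eqref{tail} we may replace $J$ by $J^b$. Points $x\in\Sigma_\delta$ contribute at most $C_bI_u(b\rho r;\Sigma_\delta)$ to either term. The set $K_i\setminus\Sigma_\delta$ is at positive distance from the other $1$-cells. So, given $R$, all small cells $\phi_i\circ\phi_w$ meeting it have the same $R$-type as $\phi_w$. On these cells apply (K2) with $\psi=\phi_i$.
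\end{proof}

\subsection{Generalized Sierpi\'nski carpets}
Let $K$ be a generalized Sierpi\'nski carpet \cite[Definition 1.1]{Mur}, and let $p\sigma=d_w(p)$ be its $p$-walk dimension \cite[(1.7)]{Mur}. The maps $g^{-1}\circ h$ are lattice translations, so $K$ is of finite type.

Join two $n$-cells by an edge if their cubes share a face. By \cite[Theorem 1.2]{Mur}, there are $C,A$, independent of $n$, such that
\[
\sum_{x\in\mathsf B}|f(x)-f_{\mathsf B}|^p\le C\ell^{p\sigma}\sum_{x,y\in A\mathsf B,\ x\sim y}|f(x)-f(y)|^p
\]
for every graph ball $\mathsf B$ of radius $\ell\ge1$ and every $f$. The graph distance is comparable to $\rho^{-n}$ times the Euclidean distance. Indeed, two $m$-cells that touch are joined by at most $d$ face crossings, by non-diagonality, and the level-$k$ graph has diameter $O(\rho^{-k})$, because the borders are included.

Let $B$ be a ball of radius $R$, and let $3\rho^n<r\le3\rho^{n-1}$ with $r<R$. Let $u_n$ be the function equal to the mean of $u$ on each $n$-cell. Apply the graph inequality to $u_n$ with $\ell\asymp R\rho^{-n}$. By Jensen's inequality the edge sum is at most $C\rho^{n(p\sigma-\alpha)}I_u(r;\Lambda B)$. Hence
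\[
\int_B|u_n-(u_n)_B|^p\,d\mu\le CR^{p\sigma}I_u(r;\Lambda B).
\]
Letting $r\to0$ gives $(P)_\sigma$, which proves Theorem \ref{examples}(ii).

Now let $K$ be the standard carpet. Let $\cE^{MS}$ and $\Gamma$ be the $p$-energy and the energy measures of \cite{MS}. By \cite[Theorem 1.4]{MS}, the domain of $\cE^{MS}$ is $B^\sigma_{p,\infty}$, and $\cE^{MS}(u)\asymp\sup_rI_u(r)\asymp\liminf_{r\to0}I_u(r)$. By \cite[Theorems 1.1 and 1.2(i)]{MS}, $\sum_i\Gamma(u)(K_i)=\Gamma(u)(K)$, so $\Gamma(u)(\Sigma)=0$. The Poincar\'e inequality \cite[Theorem 1.5]{MS} and a covering give $\limsup_{r\to0}I_u(r;\Sigma_\delta)\le C\Gamma(u)(\Sigma_{2\delta})$. Thus Lemma \ref{seam} applies.

Each limit in \eqref{three} is therefore self-similar. It is comparable to $\cE^{MS}$; for the heat kernel this uses the near-diagonal lower bound of \cite{BB}. Hence it vanishes exactly on constants, and inherits from $\cE^{MS}$ completeness, regularity and the self-similarity of the domain. It is the $p$-th power of a semi-norm of $L^p$ type, is invariant under the symmetries of the square, and does not increase under $u\mapsto(u\vee0)\wedge1$. These are the axioms of \cite[Definition 2.1]{Y2}, and by \cite[Theorem 2.3]{Y2} every functional satisfying them is a positive multiple of $\cE^{MS}$. This proves the last assertion of Theorem \ref{examples}.

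\subsection{Glue-ups of p.c.f.\ sets}
Let $M$ be a fractal glue-up in the sense of \cite[Section 4.1]{GYZ}. Thus the $\phi_i$ are homotheties, and $K$ is connected and p.c.f.\ with boundary $V_0$. Distinct $n$-cells $K_g,K_h$ meet only in $g(V_0)\cap h(V_0)$, and disjoint $n$-cells are at distance at least $C_H\rho^n$. By \cite[Proposition 4.1]{GYZ}, $M$ is a glue-up in our sense.

Assume property (E), which holds for nested fractals \cite[Lemma 4.14]{GYZ}. Put $\sigma=\sigma^\#_p$ and $\cF=B^\sigma_{p,\infty}(K)$. We use the following consequences \cite[Lemma 4.4, Definition 4.12, Proposition 4.13, Theorem 4.21]{GYZ}. We have $\sigma>\alpha/p$ and $\cF\subset C(K)$. Every function on $V_0$ has an extension in $\cF$. Finally, on $K$,
\begin{equation}\label{osc}
(\osc_Ku)^p\le C\sup_{r<C_H}I_u(r)\le C'\liminf_{r\to0}I_u(r)\qquad(u\in\cF).
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(i)}]
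Let $R<C_H$ and let $g$ be a cell in the tile $f(K)$. Each element of $\cN_R(g)$ sends some point of $V_0$ to a point of $V_0$. Its linear part is that of $f^{-1}\circ f'$ for one of the finitely many tiles $f'(K)$ meeting $f(K)$. So $M$ is of finite type.

Let $B=B(x,R)$ with $C_H\rho^{n+1}<R\le C_H\rho^n$. Every $n$-cell meeting $B$ touches a fixed $n$-cell containing $x$, and lies in $\frac\Lambda2B$ if $\Lambda$ is large. Suppose that $\limsup_{r\to0}I_u(r;\Lambda B)<\infty$. For $y,z\in\frac\Lambda2B$, small $r\ge|y-z|$ and $r/2\le r'\le r$, we then have $|u_{B(y,r)}-u_{B(z,r')}|=O(r^{\sigma-\alpha/p})$. So $u$ has a continuous version on $\frac\Lambda2B$. Applying \eqref{osc} in each of the cells gives
\[
(\osc_Bu)^p\le CR^{p\sigma-\alpha}\liminf_{r\to0}I_u(r;\Lambda B),
\]
which implies $(P)_\sigma$.
\end{proof}

Let $\cE$ be the second limit in \eqref{three} for $M=K$. It is comparable to the last two quantities in \eqref{osc}. So $(\cF/\mathbb R,\cE^{1/p})$ is a Banach space, by Fatou's lemma, and it satisfies \eqref{clark}. From the double integral it inherits
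\begin{equation}\label{lattice}
\kappa\sum_i\cE(u\circ\phi_i)\le\cE(u),\qquad\cE(u\vee v)+\cE(u\wedge v)\le\cE(u)+\cE(v).
\end{equation}

\begin{lemma}\label{pcf}
\textup{(i)} For $u\in\cF$ and $z\in K$, $\kappa^k\sum_{|w|=k,\,z\in K_w}\cE(u\circ\phi_w)\to0$ as $k\to\infty$.

\textup{(ii)} A function $u\in C(K)$ lies in $\cF$ if and only if all $u\circ\phi_i$ do. In that case $\cE(u)=\kappa\sum_i\cE(u\circ\phi_i)$.

\textup{(iii)} For $u\in B^\sigma_{p,\infty}(M)$, $\Phi_u^\sigma(r)-\sum_{f\in F}\Phi^\sigma_{u\circ f}(r)\to0$ as $r\to0$, where the terms of the sum are computed on $K$.
\end{lemma}

\begin{proof}
(i) The functions $(-\eta)\vee(u-u(z))\wedge\eta$ have bounded energy and tend to $0$ uniformly as $\eta\downarrow0$. By reflexivity they tend to $0$ weakly. So some convex combinations have arbitrarily small energy. Each of these equals $u-u(z)$ near $z$, and \eqref{lattice} gives (i).

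For continuous $u$, $g\in\cC_n$ and $C_H\rho^{n+1}<r\le C_H\rho^n$, \eqref{osc} gives
\begin{equation}\label{cell}
I_u(r;K_g)\le C\kappa^n\sum_{h\in\cC_n,\ K_h\cap K_g\ne\emptyset}\cE(u\circ h).
\end{equation}
Summing over $g$ and using \eqref{lattice} proves the first part of (ii). By \eqref{cell}, \eqref{lattice} and (i), $\lim_{\delta\to0}\limsup_{r\to0}I_u(r;B(z,\delta))=0$ for each point $z$. Since $\Sigma$ is finite, Lemma \ref{seam} completes (ii).

In (iii), the discrepancy on a tile $f(K)$ comes from an arbitrarily small neighborhood of the finite set $f(V_0)$, so it tends to $0$. We may sum over tiles by dominated convergence, using \eqref{cell} and $\sum_f\cE(u\circ f)\le C\sup_{r\le1}I_u(r)$.
\end{proof}

\subsection{Exact asymptotics on nested fractals}
Let $K$ be a nested fractal. Write $V_w=\phi_w(V_0)$, $V_n=\bigcup_{|w|=n}V_w$ and $V_*=\bigcup_nV_n$. Each $q\in V_0$ is the fixed point of a map $\phi_q$ of the system and lies in only one cell of each level \cite[Chapter IV]{Lin}.

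The \emph{reflections} of $K$ are those that exchange two points of $V_0$. A reflection $\gamma$ preserves $V_0$ and permutes the sets $\phi_i(V_0)$. If $\gamma\phi_i(V_0)=\phi_j(V_0)$, then $\gamma\circ\phi_i=\phi_j\circ\gamma$, since these maps have the same linear part and agree at the centroid of $V_0$.

The set $K\setminus V_0$ is path connected. To see this, take a topological tree in $K$ spanning $V_0$, with leaves in $V_0$. A leaf does not separate the other points of $V_0$. By symmetry, for every $q\in V_0$ the points of $V_0\setminus\{q\}$ are joined by paths avoiding $q$. A path through $q$ can therefore be rerouted inside a small cell $\phi_q^n(K)$.

Call $v\in\cF$ \emph{harmonic} if it minimizes $\cE$ among the functions with the same values on $V_0$. By uniform convexity, harmonic extensions exist, are unique, and depend continuously on the boundary values. So the set $\mathbb S$ of harmonic functions of energy $1$, modulo constants, is compact. By Lemma \ref{pcf}(ii), each $v\circ\phi_w$ is harmonic. By \eqref{lattice} and uniqueness, harmonic extension preserves order. For $u\in\cF$, the piecewise harmonic interpolants of $u|_{V_n}$ converge uniformly to $u$ and have energy at most $\cE(u)$. By uniform convexity they converge in energy.

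The next two lemmas are a strong comparison principle and a Perron--Frobenius property. Arguments of this kind for $p$-harmonic functions on p.c.f.\ sets, and their use in uniqueness questions, were developed by Kajino and Shimizu (see \cite{KS2}). We include the proofs we need.

\begin{lemma}\label{strong}
If $v\ge v'$ are harmonic and $v\ne v'$, then $v>v'$ on $V_*\setminus V_0$.
\end{lemma}

\begin{proof}
Fix $n$ and let $Z=\{x\in V_n:v(x)=v'(x)\}$. For $|w|=n$ write $\cE_w(f)=\cE(f\circ\phi_w)$, and let $\cE_w'(v;f)$ be its derivative at $v$ in the direction $f$. By harmonicity, the linear functional
\[
\Delta_w(f)=\cE_w'(v;f)-\cE'_w(v';f)
\]
depends only on $f|_{V_w}$, as does each of its two terms. Also $\sum_w\Delta_w(\mathbf 1_x)=0$ for $x\in V_n\setminus V_0$.

Let $x\in Z$, and let $f\in\cF$ equal $\mathbf 1_x$ on $V_n$. On $V_n$ we have $v\vee(v'+\varepsilon f)=v+\varepsilon f$ and $v\wedge(v'+\varepsilon f)=v'$. Convexity, minimality and \eqref{lattice} give
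\[
\cE_w(v)+\varepsilon\cE_w'(v;f)+\cE_w(v')\le\cE_w(v)+\cE_w(v'+\varepsilon f).
\]
So $\Delta_w(\mathbf 1_x)\le0$ for all $w$. Hence $\Delta_w(\mathbf 1_x)=0$ whenever $x\in Z\setminus V_0$.

Suppose that $V_w$ meets $Z$ but is not contained in $Z$. Let $t$ be the least positive value of $v-v'$ on $V_w$, and put $\eta=(v-v')\wedge t$. Applying \eqref{lattice} to $v-t$ and $v'$ gives
\[
\cE_w(v-\eta)+\cE_w(v'+\eta)\le\cE_w(v)+\cE_w(v').
\]
As $\eta$ is not constant on $K_w$, strict convexity yields $\Delta_w(\eta)>0$. Since $\eta=t(1-\mathbf 1_Z)$ on $V_w$, we get $\Delta_w(\mathbf 1_Z)<0$. So $V_w$ meets $V_0$.

Any two points of $V_*\setminus V_0$ are joined, for large $n$, by a chain of $n$-cells avoiding $V_0$. Hence if $v=v'$ at one point of $V_*\setminus V_0$, then $v=v'$ on all of this dense set.
\end{proof}

\begin{lemma}\label{perron}
Let $v,v'\ge0$ be non-constant harmonic functions vanishing at $q\in V_0$. Then $v\circ\phi_q^k$ and $v'\circ\phi_q^k$ are non-constant, and along a subsequence their normalizations in $\mathbb S$ have the same limit.
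\end{lemma}

\begin{proof}
For $k\ge k_0$ the set $P_k=\phi_q^k(V_0\setminus\{q\})$ lies in $V_*\setminus V_0$, where $v,v'>0$ by Lemma \ref{strong}. By order preservation, $\max_{P_k}v/v'$ decreases and $\min_{P_k}v/v'$ increases in $k$. So the maximum has a limit $\lambda>0$.

Divide both $v\circ\phi_q^k$ and $v'\circ\phi_q^k$ by $\cE(v'\circ\phi_q^k)^{1/p}$, and pass to subsequential limits $\bar v,\bar v'$. They are harmonic and $\bar v\le\lambda\bar v'$. By Lemma \ref{strong}, $\bar v'>0$ on $P_{k_0}$, so $\max_{P_{k_0}}\bar v/\bar v'=\lambda$. By Lemma \ref{strong} again, $\bar v=\lambda\bar v'$.
\end{proof}

\begin{proposition}\label{conv}
Let $G\le C\cE$ be the $p$-th power of a reflection invariant semi-norm on $\cF$, and put $TG(u)=\kappa\sum_iG(u\circ\phi_i)$. Then $T^nG\to c(G)\cE$ pointwise, for a constant $c(G)\le\max_{\mathbb S}G$.
\end{proposition}

\begin{proof}
The functions $f_n=T^nG|_{\mathbb S}$ are reflection invariant, uniformly bounded and equicontinuous. The value $f_{n+k}(v)$ is a convex combination of the values of $f_n$ at the normalizations of the non-constant $v\circ\phi_w$, $|w|=k$, with positive weights $\kappa^k\cE(v\circ\phi_w)$. Hence $\max f_n$ decreases to some $c^+$ and $\min f_n$ increases to some $c^-$.

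Choose $n_j\to\infty$ such that $f_{n_j-k}$ converges uniformly to a function $f^{(k)}$ for each $k$. Then $c^-\le f^{(k)}\le c^+$, and $f^{(0)}(v^\pm)=c^\pm$ for some $v^\pm\in\mathbb S$. After adding constants and applying a reflection, we may assume that $v^\pm\ge0$ and that both vanish at the same $q\in V_0$. The convex combination formula forces $f^{(k)}$ to equal $c^\pm$ at the normalization of $v^\pm\circ\phi_q^k$. By Lemma \ref{perron} and equicontinuity, $c^+=c^-$.

This proves the assertion for harmonic functions, and hence for piecewise harmonic ones. These are dense, and $T^nG\le C\cE$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Proposition \ref{conv} with $G=\cE^\sigma_0$ gives $\cE_n^\sigma\to\cE_p=c\,\cE$. Here $c>0$, because $\limsup_n\cE_n^\sigma(u)\asymp\limsup_{r\to0}I_u(r)$ by \cite[Corollary 4.11]{GYZ}.

Fix $t\in(\rho,1]$ and put
\[
G_k(u)=J_u(t\rho^k),\qquad D_k(u)=\kappa^k\sum_{q\in V_0}\cE(u\circ\phi_q^k).
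\]
Proposition \ref{conv} applies to both. By Lemma \ref{pcf}, $D_k\downarrow0$, so $c(D_k)\to0$ by Dini's theorem on $\mathbb S$. We claim that for each $\varepsilon>0$ there are $j$ and $C_\varepsilon$ such that, for all large $k$ and all $n$,
\begin{equation}\label{claim}
|J_u(t\rho^{n+k})-T^nG_k(u)|\le\varepsilon\cE(u)+C_\varepsilon T^nD_{k-j}(u).
\end{equation}
Apply \eqref{tail} to $u$ and to each $u\circ\phi_w$, $|w|=n$, after subtracting means. This lets us replace $J$ by $J^b$ at a cost of $\frac\varepsilon2\cE(u)$. Let $|w'|=k$. By the separation of disjoint cells, $\phi_w\circ\phi_{w'}$ and $\phi_{w'}$ have the same $R$-type unless $K_{ww'}$ lies within $C_R\rho^{n+k}$ of $V_n$. For large $R$, (K2) with $\psi=\phi_w$ bounds the total difference on the non-exceptional cells by $\frac\varepsilon2\cE(u)$.

By finite type, an $m$-cell within distance $c\rho^m$ of a point of $V_m$ contains that point. So, for a fixed large $j$, the $b\rho^{n+k}$-neighborhood of an exceptional cell lies in the $(n+k-j)$-cells containing one point of $V_n$. By \eqref{osc}, the exceptional cells contribute at most $C_\varepsilon T^nD_{k-j}(u)$. This proves \eqref{claim}.

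Let $n\to\infty$, then $k\to\infty$, then $\varepsilon\to0$. We find that $J_u(t\rho^n)\to\theta(t)\cE_p(u)$ with $\theta(t)$ independent of $u$. By the compactness in Theorem \ref{main}, the convergence is uniform in $t$. Extend $\theta$ by $\theta(\rho r)=\theta(r)$.

On a glue-up, Lemma \ref{pcf}(iii) and dominated convergence give $\Phi^\sigma_u(r)=\theta(r)\sum_f\cE_p(u\circ f)+o(1)$. Here $\theta\ge c>0$ by \eqref{osc}. The last formula of the theorem follows, with $C_{K,p}=(p\log\frac1\rho)^{-1}\int_\rho^1\theta(t)\,dt/t$.
\end{proof}

\section{A self-similar set without a BBM formula}\label{sec5}

We prove Theorem \ref{counter}. The set contains two combs that share a base segment and are shifted along it. Their interaction at each scale depends on the digits of the shift.

\subsection{The set and its weak monotonicity}
Identify $\mathbb R^2$ with $\mathbb C$. Let $L\ge16$ be even and let $\tau\in(0,1)$; both are chosen below. Consider the $N=L+3$ maps
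\[
\frac{z+j}L\ \ (0\le j<L),\qquad \chi_1(z)=\frac12+\frac{iz}L,\qquad \chi_2(z)=\frac12+\frac{i(z+1)}L,\qquad\chi_3(z)=\frac12+\frac{i(\bar z+\tau)}L .
\]
They send the triangle with vertices $0,1,\frac12+\frac i4$ to subtriangles with disjoint interiors. So the open set condition holds. The attractor $K$ contains $[0,1]$, and $1<\alpha<5/4$. Define $\sigma$ by $p\sigma=\alpha+p-1$.

Put $Q=\chi_1(K)\cup\chi_2(K)\cup\chi_3(K)$ and $\tilde K=K+\mathbb Z$, and extend $\mu$ periodically. Then
\begin{equation}\label{cones}
Q\subset\{|\re z-\tfrac12|\le\tfrac12\im z\},\qquad\tilde K\setminus Q\subset\{\im z\le\tfrac12|\re z-\tfrac12|\}.
\end{equation}
The set $\tilde K$ is the union of the null set $\mathbb R$ and the disjoint \emph{teeth} $L^{-k}(Q+j)$, where $j\in\mathbb Z$ and $k\ge0$ is the level. Let $u=L^{-k}(j+\frac12)$ on this tooth, and let $u(x)=x$ on $\mathbb R$. By \eqref{cones}, $|\re z-u(z)|\le\frac12\im z$, and
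\begin{align}
|u(x)-u(y)|+\im x+\im y&\le C|x-y|&&\text{if $x,y$ are not in the same tooth},\label{same}\\
|u(x)-u(y)-t|+\im x+\im y&\asymp|x-\bar y-t|&&\text{for all }x,y\in\tilde K,\ t\in\mathbb R.\label{opp}
\end{align}
For \eqref{same}, rescale so that the larger of the two teeth is $Q$.

Each $z\in K$ is joined to $u(z)$ in $K$ by a path of length at most $3\im z$. By scaling it suffices to treat $z=\chi_l(z')\in Q$. The vertical segment from $\frac12$ to $\chi_l(u(z'))$ has length at most $\frac54\im z$, and $\im z'/L\le\frac12\im z$. Iterating gives the path.

It follows that any $x,y\in K$ are joined by a path of length at most $C|x-y|$. Indeed, after passing to a smallest cell containing both, we may assume that no $1$-cell contains both. If they are not both in $Q$, use \eqref{same}. If they are, use \eqref{same} or \eqref{opp} in the coordinates given by $\chi_1^{-1}$.

Let $B$ be a ball of radius $R$, let $x,y\in B$, and let $r<R$. Take a shortest chain $x=x_0,\dots,x_m=y$ with steps less than $r/3$. Then $m\le CR/r$, and the balls $B(x_l,r/3)$ have bounded overlap. For every $f\in L^p$, H\"older's inequality gives
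\[
|f_{B(x,r/3)}-f_{B(y,r/3)}|^p\le Cm^{p-1}r^{p\sigma-\alpha}I_f(r;\Lambda B)\le CR^{p\sigma-\alpha}I_f(r;\Lambda B).
\]
Let $r\to0$ at Lebesgue points. This proves the inequality in $(P)_\sigma$ for all radii. Hence $(NE)_\sigma$ holds and $\sigma_p^\#\le\sigma$.

Define $v$ on $K$ by
\[
v\circ\chi_1=u,\qquad v\circ\chi_2=u+1,\qquad v\circ\chi_3=u+\tau,\qquad v=0\text{ off }Q .
\]
By \eqref{cones}--\eqref{opp}, $u$ and $v$ are Lipschitz. Each takes different values at $x$ and $y$ only if $x$ is within $C|x-y|$ of a fixed segment. The $r$-neighborhood of a segment has measure $O(r^{\alpha-1})$. So $u,v\in B^\sigma_{p,\infty}(K)$, and $\sigma=\sigma_p^\#$.

\subsection{Failure of convergence}
Put $\varepsilon=p(\sigma-s)\le\alpha-1$ and $\gamma=\alpha+p\sigma=2\alpha+p-1$. Write
\[
P_\varepsilon(f)=\iint_{K\times K}|f(x)-f(y)|^p|x-y|^{\varepsilon-\gamma}\,d\mu\,d\mu .
\]
We show that $\varepsilon P_\varepsilon(v)$ has no limit as $\varepsilon\downarrow0$.

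For Lipschitz $f$ the integrand is at most $C|x-y|^{1-2\alpha}$. This bound is integrable over two cells whose triangles are disjoint or meet only at a vertex. That covers all pairs of distinct $1$-cells except $\chi_3(K)$ with $\chi_1(K)$ or $\chi_2(K)$. Since $u$ is constant on $Q$, scaling gives $P_\varepsilon(u)=L^{-\varepsilon}P_\varepsilon(u)+c_\varepsilon$, where $c_\varepsilon$ has a finite limit. So $\varepsilon P_\varepsilon(u)$ converges. Similarly,
\[
P_\varepsilon(v)=N^{-2}L^{\gamma-\varepsilon}\bigl(3P_\varepsilon(u)+2X_\varepsilon(\tau)\bigr)+O(1),
\]
where
\[
X_\varepsilon(t)=\int_K\int_{\tilde K}|u(x)-u(y)-t|^p\,|x-\bar y-t|^{\varepsilon-\gamma}\,d\mu(x)\,d\mu(y).
\]
Here we enlarged the range of $x$ from $K\cup(K+1)$ to $\tilde K$. This adds $O(1)$, because $0<\tau<1$ and $1-2\alpha+\varepsilon\le-\alpha<-1$.

Let $G_\varepsilon(t)$ be the part of $X_\varepsilon(t)$ coming from pairs with at least one point in a tooth of level $0$. It has period $1$. Sorting pairs by the level of the larger tooth and rescaling, we get
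\begin{equation}\label{renew}
X_\varepsilon(\tau)=\sum_{k\ge0}L^{-k\varepsilon}G_\varepsilon(L^k\tau).
\end{equation}

\begin{lemma}\label{gap}
The function $G_\varepsilon(t)$ is continuous on $[0,\alpha-1]\times\mathbb R$. If $L$ is large, depending only on $p$, then $G_0(t_*)>G_0(0)$ for $t_*=1/(L-1)$ and every choice of $\tau$.
\end{lemma}

\begin{proof}
Here $c,C$ depend only on $p$. Let $g_k(t)$ be the integral of the integrand of $X_\varepsilon(t)$ over $x\in Q$ and $y$ in the teeth of level $k$. By periodicity and symmetry,
\[
G_\varepsilon(t)=g_0(t)+\sum_{k\ge1}\bigl(g_k(t)+g_k(-t)\bigr).
\]
Explicitly,
\[
g_k(t)=N^{-k}\iint_{Q\times Q}\sum_{j\in\mathbb Z}f\Bigl(\frac{1-L^{-k}}2-t+jL^{-k}\Bigr)\,d\mu(x)\,d\mu(y),
\]
where $f(a)=|a|^p|a+\zeta|^{\varepsilon-\gamma}$ and $\zeta=(x-\frac12)-L^{-k}(\bar y-\frac12)$. Put $h=\im\zeta=\im x+L^{-k}\im y\le4/L$. By \eqref{cones}, $|\re\zeta|\le h/2$. Hence
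\[
f(a)\asymp|a|^p(|a|+h)^{\varepsilon-\gamma},\qquad|f'(a)|\le C(|a|+h)^{\varepsilon-2\alpha}.
\]
As a function of $t$, the sum over $j$ has mean $L^k\int f\le C_LL^k(\im x)^{2-2\alpha}$. Its oscillation is at most
\[
\int|f'|\le Ch^{1-2\alpha}\le CL^{k(\alpha-1/2)}(\im x\,\im y)^{1/2-\alpha}.
\]

The integral $W=\int_K(\re z)^{-3/4}d\mu$ is finite, since $\re z\asymp|z|$ on $K$. By self-similarity, $NW\le L^{3/4}W+\sum_{j=1}^{L-1}(L/j)^{3/4}+9$. So $W\le C$. Since $\im\chi_l(z)\ge\re z/L$ and $\alpha-\frac12<\frac34$,
\[
\int_Q(\im x)^{1/2-\alpha}\,d\mu\le3N^{-1}L^{\alpha-1/2}W\le CL^{-1/2}.
\]
Thus $g_k$ has mean at most $C_L(L/N)^k$, and $\osc g_k\le CL^{-1-k/2}$. These bounds and dominated convergence give the continuity of $G_\varepsilon(t)$.

Now let $\varepsilon=0$ and $k=0$. Then $f(0)=0$ and $f(-t_*)\ge cL^{2\alpha-1}$. Between $t=0$ and $t=t_*$, the terms with $j\ne0$ change in total by at most $\int_{|a|\ge1/2}|f'|\le C$. Since $\mu(Q)^2=9L^{-2\alpha}$,
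\[
G_0(t_*)-G_0(0)\ge cL^{-1}-CL^{-2}-C\sum_{k\ge1}L^{-1-k/2},
\]
which is positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $L$ as in Lemma \ref{gap}. Let $\tau=\sum_{k\ge1}d_kL^{-k}$, where for $m!\le k<(m+1)!$ we take $d_k=1$ if $m$ is odd and $d_k=0$ if $m$ is even. Put $\varepsilon_m=1/(m!\sqrt m)$.

The probability weights $(1-L^{-\varepsilon_m})L^{-k\varepsilon_m}$ give mass $1-o(1)$ to the range $m!\le k\le(m+1)!/2$. On this range, $L^k\tau$ modulo $1$ is uniformly within $o(1)$ of $t_*$ for odd $m$, and of $0$ for even $m$. By \eqref{renew} and Lemma \ref{gap}, $\varepsilon X_\varepsilon(\tau)$ has the two distinct limit points $G_0(t_*)/\log L$ and $G_0(0)/\log L$. Hence $\varepsilon P_\varepsilon(v)$ does not converge.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} P. Alonso Ruiz and F. Baudoin, \emph{Oscillations of BV measures on nested fractals}, arXiv:2201.12274.
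\bibitem{BB} M. T. Barlow and R. F. Bass, \emph{Brownian motion and harmonic analysis on Sierpinski carpets}, Canad. J. Math. 51 (1999), 673--744.
\bibitem{BBKT} M. T. Barlow, R. F. Bass, T. Kumagai and A. Teplyaev, \emph{Uniqueness of Brownian motion on Sierpi\'nski carpets}, J. Eur. Math. Soc. 12 (2010), 655--701.
\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.
\bibitem{CJQ} S. Cao, H. Jiao and H. Qiu, \emph{Stochastic homogenization of $p$-resistance forms on nested fractals}, arXiv:2611.13724.
\bibitem{dLG} K. de Leeuw and I. Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. 105 (1961), 63--97.
\bibitem{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.
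\bibitem{GYZ} J. Gao, Z. Yu and J. Zhang, \emph{Heat kernel-based $p$-energy norms on metric measure spaces}, arXiv:2303.10414.
\bibitem{KS} N. Kajino and R. Shimizu, \emph{Korevaar--Schoen $p$-energy forms and associated $p$-energy measures on fractals}, arXiv:2404.13435.
\bibitem{KS2} N. Kajino and R. Shimizu, \emph{$p$-Energy forms on fractals: recent progress}, survey article.
\bibitem{Kum} T. Kumagai, \emph{Estimates of transition densities for Brownian motion on nested fractals}, Probab. Theory Related Fields 96 (1993), 205--224.
\bibitem{Lin} T. Lindstr{\o}m, \emph{Brownian motion on nested fractals}, Mem. Amer. Math. Soc. 83 (1990), no. 420.
\bibitem{Mur} M. Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067.
\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, arXiv:2308.06232.
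\bibitem{Pei} R. Peirone, \emph{Convergence and uniqueness problems for Dirichlet forms on fractals}, Boll. Unione Mat. Ital. Sez. B (8) 3 (2000), 431--460.
\bibitem{Shi} R. Shimizu, \emph{Characterizations of Sobolev functions via Besov-type energy functionals in fractals}, arXiv:2410.15317.
\bibitem{Sza} T. Szarek, \emph{Feller processes on nonlocally compact spaces}, Ann. Probab. 34 (2006), 1849--1863.
\bibitem{Y1} M. Yang, \emph{Equivalent semi-norms of non-local Dirichlet forms on the Sierpi\'nski gasket and applications}, arXiv:1612.05015.
\bibitem{Y2} M. Yang, \emph{On the uniqueness of $p$-energy on the Sierpi\'nski carpet}, arXiv:2610.26720.
\end{thebibliography}

\end{document}
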